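\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}
\title{The size of antichains in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences eventually count, by length, the elements of an antichain in the weak order on a non-affine Coxeter group. We also find the exact growth condition that forces a subset of the group to contain an infinite antichain.
\end{abstract}

\maketitle

\section{Introduction}
Once a graded poset is known to have infinite antichains, one may ask how large they can be, and how large a subset can be without containing one. For the weak order on an infinite Coxeter group, the existence problem \cite[Exercise 3.11]{BB} was solved by Hultman \cite{hultman}: infinite antichains exist precisely when the group is not affine. His proof treats the compact hyperbolic groups case by case, once with computer assistance, and he asked for a type-independent argument. Existence can also be deduced from the later theorem of Edgar \cite{edgar} that the groups in question have universal reflection subgroups of rank $3$. To our knowledge, the two questions about size have remained open. Our main result answers both. For a subset $X$ of a Coxeter group, let $X(n)$ be the set of its elements of length $n$.

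\begin{theorem}\label{th:main}
Let $W$ be an infinite, non-affine Coxeter group of finite rank, and let $r$ be the largest rank of a free abelian subgroup of $W$. Let $(a_n)_{n\geq 0}$ be integers with $0\leq a_n\leq |W(n)|$.
\begin{itemize}
\item[{\rm (a)}] The weak order on $W$ has an antichain $A$ with $|A(n)|=a_n$ for all sufficiently large $n$ if and only if
\[
\sum_{n\geq 0}\frac{a_n}{|W(n)|}<\infty.
\]
\item[{\rm (b)}] Every $X\subseteq W$ with $|X(n)|=a_n$ for all $n$ contains an infinite antichain if and only if
\[
\sup_{n\geq 1}\frac{a_n}{n^{r-1}}=\infty.
\]
\end{itemize}
\end{theorem}

These groups grow exponentially \cite{harpe}, so each part contains Hultman's existence result, and our arguments involve no inspection of diagrams. By (a), an antichain can contain a proportion $1/(n\log^2 n)$ of the elements of length $n$ for all large $n$, but not a proportion $1/(n\log n)$. By (b), there are infinite antichains inside every subset of superpolynomial growth. The number $r$ can be read off from the Coxeter diagram; see Theorem \ref{th:krammer}.

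Section \ref{se:prel} collects the results that we quote. In Section \ref{se:indef}, we prove that antichains in irreducible non-affine groups satisfy an analogue of Kraft's inequality for prefix codes \cite{kraft}. Part (a) is deduced, in a uniform version, in Section \ref{se:general}. Part (b) is proved in Section \ref{se:subsets}, where the main step is a sharp bound on the width of intervals.

\begin{remark}
{\em An infinite Coxeter group has $r=1$ exactly when it is word hyperbolic \cite{moussong}. In such a group, Lemma \ref{le:wpo} and Theorem \ref{th:width} show that every subset with arbitrarily large finite antichains has an infinite one. By Lemma \ref{le:flat}, this fails when $r\geq 2$. The property therefore characterises the word hyperbolic groups among the infinite Coxeter groups.}
\end{remark}

\section{Preliminaries}\label{se:prel}
General references for Coxeter groups are \cite{AB,BB,humphreys}. From now on, $(W,S)$ is a Coxeter system with $S$ finite and $W$ infinite. We call $W$ {\em affine} if each of its irreducible components is finite or an affine Weyl group, and {\em indefinite} if it is irreducible and not affine. The {\em dimension} of an irreducible affine group is its rank minus one. Constants, including those implied by $O(\cdot)$, depend only on $(W,S)$ unless we say otherwise.

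We write $\ell$ for the length function, $d(v,w)=\ell(v^{-1}w)$ for the word metric, and $B(w,R)$ for the closed ball of radius $R$ about $w$. The weak order is given by
\[
v\leq w\iff \ell(w)=\ell(v)+d(v,w).
\]
The {\em cone} of $x$ is $\cone(x)=\{w\mid w\geq x\}$. Since $W$ has no maximal element, cones are infinite and
\begin{equation}\label{eq:ratio}
|S|^{-1}\leq |W(n+1)|/|W(n)|\leq |S|.
\end{equation}
Vectors of real numbers are always compared coordinatewise.

\subsection{Walls}
Let $\Phi\subset V$ be the root system in the standard geometric representation, with simple roots $\alpha_s$ and invariant form $(\alpha_s\mid\alpha_t)=-\cos(\pi/m(s,t))$. A root $\alpha$ determines a reflection $s_\alpha$ and a {\em half-space}
\[
H_\alpha=\{w\in W\mid w^{-1}\alpha\text{ is negative}\}.
\]
We have $gH_\alpha=H_{g\alpha}$. The complement of $H=H_\alpha$ is $H^*=H_{-\alpha}=s_\alpha H$, and the pair $\{H,H^*\}$ is a {\em wall}. Exactly $d(v,w)$ walls separate $v$ from $w$, and reflecting $v$ in any of them brings it closer to $w$.

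Let $N(w)$ be the set of half-spaces that contain $w$ but not the identity $e$. Then $v\leq w$ if and only if $N(v)\subseteq N(w)$, so $\cone(x)$ is the intersection of the members of $N(x)$. Two half-spaces, or their walls, {\em cross} if each side of one meets each side of the other. Two members of $N(w)$ either cross or are nested. We say that $H$ is {\em tight at} $w$ if it is minimal under inclusion among the half-spaces containing $w$. The following facts are due to Brink and Howlett \cite{BH}; see also \cite[Chapter 4]{BB}. The last one is the finiteness of the set of small roots.

\begin{theorem}\label{th:BH}
Let $\alpha\neq\pm\beta$ be roots.
\begin{itemize}
\item[{\rm (a)}] $H_\alpha$ and $H_\beta$ cross if and only if $s_\alpha s_\beta$ has finite order, if and only if $|(\alpha\mid\beta)|<1$.
\item[{\rm (b)}] Only finitely many numbers in $(-1,1)$ are of the form $(\alpha\mid\beta)$.
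\item[{\rm (c)}] Only finitely many half-spaces are tight at $e$.
\end{itemize}
\end{theorem}

\subsection{Parabolic subgroups}
A {\em parabolic subgroup} is a conjugate $P=gW_Jg^{-1}$ with $J\subseteq S$. An intersection of parabolic subgroups is parabolic in each of them, so every subset of $W$ has a {\em parabolic closure}. A wall {\em belongs to} $P$ if its reflection lies in $P$. This happens if and only if both sides of the wall meet $gW_J$. Hence, if $H\supseteq H'\supseteq H''$ and the walls of $H$ and $H''$ belong to $P$, so does the wall of $H'$. No wall belonging to $P$ separates an element $v$ from its {\em projection}, the element of $gW_J$ nearest to $v$.

The proper parabolic subgroups of an irreducible affine group are finite. Thus, two distinct walls that do not cross belong to at most one common irreducible affine parabolic subgroup.

We need the following part of the Grid Lemma of Caprace and Przytycki \cite[Lemma 2.8]{CM}. In the notation used there, $\kappa=2N+2$.

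\begin{theorem}[Grid Lemma]\label{th:grid}
There is an even constant $\kappa\geq2$ with the following property. Consider two chains of $\kappa$ half-spaces each, such that every member of one crosses every member of the other. Let $P$ be the parabolic closure of the reflections in the two middle walls of the first chain, and define $P'$ likewise for the second. Then one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $P=P'$ is irreducible affine, and all walls of both chains belong to it.
\item[{\rm (ii)}] $P$ and $P'$ centralise each other.
\end{itemize}
\end{theorem}

As in the introduction, $r$ is the largest rank of a free abelian subgroup of $W$. It was computed by Krammer \cite[Section 6.8]{krammer}.

\begin{theorem}\label{th:krammer}
The number $r$ is the maximum of $\rho_1+\dots+\rho_h$ over all standard parabolic subgroups $W_{J_1}\times\dots\times W_{J_h}$ with infinite irreducible factors, where $\rho_i$ is the dimension of $W_{J_i}$ if this factor is affine, and $\rho_i=1$ otherwise.
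\end{theorem}

\subsection{Colours}
The next device comes from Dranishnikov and Januszkiewicz \cite{DJ}. Using Selberg's lemma, fix a torsion-free normal subgroup $\Gamma$ of finite index $q$ in $W$. The {\em colour} of $H_\alpha$, and of its wall, is the coset $s_\alpha\Gamma$. By Theorem \ref{th:BH}(a), walls of the same colour do not cross. The members of $N(w)$ of colour $i$ therefore form a chain
\begin{equation}\label{eq:chain}
H_{i,1}\supsetneq H_{i,2}\supsetneq\dots\supsetneq H_{i,c_i(w)}.
\end{equation}
This defines a vector $c(w)=(c_i(w))\in\N^q$ with coordinate sum $\ell(w)$. An element $v\leq w$ lies in $H_{i,k}$ if and only if $k\leq c_i(v)$. Consequently,
\begin{equation}\label{eq:embed}
v\leq v'\iff c(v)\leq c(v')\qquad\text{whenever $v$ and $v'$ have an upper bound.}
\end{equation}

A subset of $W$ is {\em wpo} (well-partially-ordered) if it has no infinite antichain. It is {\em directed} if any two of its elements have an upper bound in the subset. The decomposition in the next lemma is a classical fact going back to Erd\H{o}s and Tarski \cite{ET}.

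\begin{lemma}\label{le:wpo}
A subset of $W$ is wpo if and only if it is a finite union of directed sets. Finite unions, downward closures and left translates of wpo sets are wpo.
\end{lemma}
\begin{proof}
By \eqref{eq:embed}, a directed set embeds in $\N^q$, which has no infinite antichain. So finite unions of directed sets are wpo.

Conversely, let $X$ be wpo. There is no infinite sequence $X_1\supsetneq X_2\supsetneq\cdots$ of order ideals of $X$: if $x_i\in X_i\setminus X_{i+1}$, then a subsequence of strictly increasing length is an antichain. If $X$ is not a finite union of directed sets, we may thus choose a minimal order ideal $Y$ of $X$ which is not. Some $x,y\in Y$ have no upper bound in $Y$. Then $Y$ is the union of the smaller ideals $Y\setminus\cone(x)$ and $Y\setminus\cone(y)$, a contradiction.

The assertions about unions and downward closures follow. Finally, given $g\in W$, the walls separating $e$ from $g^{-1}$ cut $W$ into finitely many parts. If $v\leq v'$ lie in the same part, then every wall separating $g^{-1}$ from $v$ separates $g^{-1}$ from $v'$, so $gv\leq gv'$. Hence $gX$ is wpo when $X$ is.
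\end{proof}

\section{Indefinite groups}\label{se:indef}
In this section $W$ is indefinite. We show that any two elements can be joined by a short word in an almost reversible way, and deduce Kraft's inequality.

Lemmas \ref{le:pairs}--\ref{le:halfspace} are preparatory. They are combinatorial counterparts of the theorem of Ma, Wang and Yang \cite[Theorem C]{MWY} that the action of $W$ on its horofunction boundary is a minimal strong boundary action, and of results of Caprace and Sageev \cite{CS} on cube complexes. We give direct proofs of the forms we need.

Let $V_0$ be the radical of $(\cdot\mid\cdot)$. We say that a set of roots {\em spans} if its image spans $V/V_0$. Benoist and de la Harpe \cite{BdlH} proved that $W$ is Zariski dense in the group of isometries of $V$ that fix $V_0$ pointwise. In particular, its image in the orthogonal group $O(V/V_0)$ is Zariski dense.

\begin{lemma}\label{le:span}$~$
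\begin{itemize}
\item[{\rm (a)}] The orbit of a root under a subgroup of finite index spans.
\item[{\rm (b)}] Distinct roots are distinct modulo $V_0$.
\item[{\rm (c)}] If a set of roots spans, only finitely many walls cross all of its walls.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U\subseteq V/V_0$ be spanned by such an orbit of a root $\alpha$. By Zariski density, the stabiliser of $U$ has finite index in $O(V/V_0)$. So $U$ is invariant under the Lie algebra of this group, which contains the map $v\mapsto(v\mid\alpha)\beta-(v\mid\beta)\alpha$ for every $\beta\in V/V_0$. Applying this map to $\alpha$ gives $\beta\in U$, proving (a).

The form is not positive semidefinite, so the Perron--Frobenius theorem provides $\delta\in V$ with $(\delta\mid\alpha_s)<0$ for all $s\in S$. As the coefficients of a root all have the same sign, the roots having a given product with $\delta$ form a bounded set. If $\alpha$ and $\beta$ are roots with $\beta-\alpha\in V_0$, then $(\alpha\mid\beta)=1$ and $2\beta-\alpha=-s_\beta\alpha$ is a root. Inductively, $\alpha+k(\beta-\alpha)$ is a root for every $k\in\N$. These roots all have the same product with $\delta$, so $\alpha=\beta$. This is (b).

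By (b), a root is determined by its products with a finite spanning set of roots. Now (c) follows from Theorem \ref{th:BH}(a) and (b).
\end{proof}

\begin{lemma}\label{le:pairs}$~$
\begin{itemize}
\item[{\rm (a)}] There are half-spaces $H\supseteq H'$ such that only finitely many walls cross both.
\item[{\rm (b)}] For any half-spaces $H$ and $H'$, there is $z\in W$ with $H\cup zH'=W$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha$ be a root and $\beta\in\Gamma\alpha$. Then $H_\beta$ has the colour of $H_\alpha$ and does not cross it. So one of the roots $\pm\beta$, $\pm s_\alpha\beta$ defines a half-space contained in $H_\alpha$. Since $s_\alpha\beta-\beta\in\R\alpha$, Lemma \ref{le:span}(a) shows that $\{\gamma\in\Phi\mid H_\gamma\subseteq H_\alpha\}$ spans. This holds for every $\alpha$, so we can build, one term at a time, a chain $H_1\supseteq\dots\supseteq H_k$ whose roots span. A wall that crosses $H_1$ and $H_k$ crosses all terms, and Lemma \ref{le:span}(c) gives (a).

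For (b), write $H=H_\alpha$ and $H'=H_\beta$. Suppose that every translate of $H'$ crosses $H$. Then every translate of $H$ crosses every translate of $H'$, so $W\alpha$ is finite by Lemma \ref{le:span}(a) and (c). The stabiliser of $\alpha$ then has finite index, which contradicts Lemma \ref{le:span}(a) because $\dim V/V_0\geq2$. Hence, for some $z$, a side of $H$ is disjoint from a side of $zH'$. Replacing $z$ by $s_\alpha z$, $zs_\beta$ or $s_\alpha zs_\beta$ if necessary, we obtain $H^*\cap(zH')^*=\emptyset$.
\end{proof}

\begin{lemma}\label{le:balls}
Every cone contains balls of arbitrarily large radius.
\end{lemma}
\begin{proof}
Let $\Psi(y)$ be the set of members of $N(y)$ that are tight at every element of $\cone(y)$. It increases with $y$, and its size is bounded by Theorem \ref{th:BH}(c). Given $x$, we may therefore choose $y\geq x$ such that $\Psi(y')=\Psi(y)$ for all $y'\geq y$. Write $\Psi=\Psi(y)=\{H_{\beta_1},\dots,H_{\beta_k}\}$, and let $K$ be the intersection of these half-spaces, with $K=W$ if $k=0$. We claim that for every $R\in\N$ there is $y_R\geq y$ with
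\begin{equation}\label{eq:ball}
B(y_R,R)\cap K\subseteq\cone(y).
\end{equation}

Suppose that $y'\geq y$ and that $H\in N(y')$ contains no member of $\Psi$. As $H\notin\Psi(y')$, there are $y''\geq y'$ and $H_1\in N(y'')$ with $H_1\subsetneq H$. Again, $H_1$ contains no member of $\Psi$. After $R$ such steps, we reach an element whose cone is separated from $H^*$ by $R+1$ walls. Starting from $y$, do this successively for each $H\in N(y)$ that contains no member of $\Psi$, and let $y_R$ be the final element. Then $B(y_R,R)$ lies in all these $H$, and $K$ lies in the other members of $N(y)$. This proves \eqref{eq:ball}.

It remains to show that $k=0$. Assume otherwise. By Theorem \ref{th:BH}(c), the tuple $(y_R^{-1}\beta_i)_i$ is constant for $R$ in some infinite set. Fix $R_0$ in this set. For $R$ in the set, $g_R=y_Ry_{R_0}^{-1}$ fixes each $\beta_i$. If $p\in K$, then $g_Rp\in K$ and $d(g_Rp,y_R)=d(p,y_{R_0})$, so $g_Rp\geq y$ for large $R$ by \eqref{eq:ball}. The members of $\Psi$ are then tight at $g_Rp$, and hence at $p$. Thus the tuple $(p^{-1}\beta_i)_i$ takes only finitely many values as $p$ ranges over $K$.

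Let $U$ be the span of the $\beta_i$. It is invariant under $W'=\langle s_{\beta_1},\dots,s_{\beta_k}\rangle$. We have $W=W'K$, since an element of a coset $W'w$ at minimal distance from $y$ lies in $K$. So every $W$-translate of $U$ is of the form $p^{-1}U$ with $p\in K$, and there are finitely many of these. The stabiliser of $U$ thus has finite index, and the $\beta_i$ span by Lemma \ref{le:span}(a). By Lemma \ref{le:span}(b), the tuple $(p^{-1}\beta_i)_i$ now determines the action of $p$ on $\Phi$, and hence determines $p$. So $K$ is finite, which is absurd since $K\supseteq\cone(y)$.
\end{proof}

\begin{lemma}\label{le:halfspace}
Every cone contains a half-space.
\end{lemma}
\begin{proof}
Take $H\supseteq H'$ as in Lemma \ref{le:pairs}(a), and let $t$ be the reflection in the wall of $H$. Choose $R$ so that $B(e,R)$ meets $H'$, $H^*$, and both sides of every wall that crosses $H$ and $H'$. Given $x$, choose $p$ with $B(p,R+\ell(t))\subseteq\cone(x)$. Replacing $p$ by $pt$ if necessary, we have $e\notin pH$ and $B(p,R)\subseteq\cone(x)$. Since $\cone(x)$ meets $(pH)^*$, we have $pH\notin N(x)$, that is, $x\notin pH$.

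Let $L\in N(x)$. Both $L$ and $L^*$ meet $(pH)^*$, in $x$ and $e$ respectively. Also, $L$ contains $B(p,R)$ and therefore meets $pH'$. If $L^*$ met $pH'$, then $L$ would cross both $pH$ and $pH'$, and $B(p,R)$ would meet $L^*$. Hence $pH'\subseteq L$ for all $L\in N(x)$, so $pH'\subseteq\cone(x)$.
\end{proof}

The next lemma is the key to this section. Inserting a short connecting word is a familiar technique for groups with contracting elements; compare Yang's extension lemma \cite{yang}. What matters here is that the result lies exactly above $x$, and that the bound in (b) holds for all antichains at once.

\begin{lemma}\label{le:join}
There is a constant $D$, and for all $x,y\in W$ an element $x*y=xzy$ with $\ell(z)\leq D$, such that the following hold.
\begin{itemize}
\item[{\rm (a)}] $x\leq x*y$. In particular, $|\ell(x*y)-\ell(x)-\ell(y)|\leq D$.
\item[{\rm (b)}] For every antichain $A$, the fibres of the map $A\times W\to W$, $(a,y)\mapsto a*y$, have size at most $|B(e,3D)|\,|B(e,D)|$.
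\end{itemize}
\end{lemma}
\begin{proof}
Put $T(x)=x^{-1}\cone(x)=\{v\mid\ell(xv)=\ell(x)+\ell(v)\}$. The minimal members of $N(x)$ are tight at $x$, so there are only finitely many sets $T(x)$ by Theorem \ref{th:BH}(c). Each contains a half-space by Lemma \ref{le:halfspace}. By Lemma \ref{le:pairs}(b), there is therefore a constant $D$ such that for all $x,y$ we can choose $z\in B(e,D)$ with
\[
T(x)\cup zT(y^{-1})=W.
\]
We use this $z$ if $y\neq e$, and $z=e$ if $y=e$. Let $u=xzy$. We claim that $x\leq u$ and that
\begin{equation}\label{eq:dich}
\text{every $v\leq u$ satisfies $v\geq x$ or $v\leq xz$.}
\end{equation}
This is clear if $y=e$. Otherwise, every $v\not\geq x$ lies in $xzT(y^{-1})$, which means that
\[
d(v,u)=d(v,xz)+\ell(y).
\]
This equation fails for $v=u$, so $u\geq x$. If $v\leq u$ and $v\not\geq x$, it gives
\[
\ell(v)+d(v,xz)+\ell(y)=\ell(u)\leq\ell(xz)+\ell(y),
\]
whence $v\leq xz$. The claim and (a) follow.

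Now suppose that $a*y=azy$ equals $a'*y'=a'z'y'$, where $a$ and $a'$ are incomparable. By \eqref{eq:dich}, $a'\leq az$ and $a\leq a'z'$. Thus $\ell(a)\leq\ell(a')+D$, and $d(a',az)=\ell(az)-\ell(a')\leq2D$. Hence $d(a,a')\leq3D$. Since $y$ is determined by $a$, $z$ and $a*y$, this proves (b).
\end{proof}

The growth estimate in the following theorem is not new; it follows from \cite{yang} and \cite{CG}. We obtain it together with the inequality for antichains.

\begin{theorem}\label{th:kraft}
Let $W$ be indefinite. There are constants $\omega>1$ and $C$ such that $\omega^n\leq|W(n)|\leq C\omega^n$ for all $n$, and
\[
\sum_{a\in A}\omega^{-\ell(a)}\leq C
\]
for every antichain $A$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{le:join} to the pairs $(a,y)\in A\times W$ with $\ell(a)+\ell(y)=n$. Together with \eqref{eq:ratio}, it gives a constant $C_0\geq1$ such that
\begin{equation}\label{eq:conv}
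\sum_{k=0}^n|A(k)|\,|W(n-k)|\leq C_0|W(n)|.
\end{equation}
Taking $A=W(k)$, we see that $|W(n)|/C_0$ is supermultiplicative. Since $|W(n)|$ is submultiplicative, Fekete's lemma yields $\omega^n\leq|W(n)|\leq C_0\omega^n$ with $\omega=\lim|W(n)|^{1/n}$. We have $\omega>1$ because $W$ has a non-abelian free subgroup \cite{harpe}. Substituting in \eqref{eq:conv} gives $\sum_{k\leq n}|A(k)|\omega^{-k}\leq C_0^2$ for all $n$.
\end{proof}

\section{Arbitrary non-affine groups}\label{se:general}
Part (a) of Theorem \ref{th:main} follows from the next result, since the sum of a convergent series becomes as small as we like when enough initial terms are replaced by zero.

\begin{theorem}\label{th:profile}
If $W$ is not affine, there are constants $C,\eta>0$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] Every antichain $A$ satisfies $\sum_n|A(n)|/|W(n)|\leq C$.
\item[{\rm (b)}] If $a_n\in\N$ and $\sum_na_n/|W(n)|\leq\eta$, then some antichain $A$ satisfies $|A(n)|=a_n$ for all $n$.
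\end{itemize}
\end{theorem}
\begin{proof}
Let $\omega>1$ be the largest growth rate of an irreducible component of $W$, and let $G_1,\dots,G_m$ be the components that attain it. These are indefinite. Write $W=G\times G'$ with $G=G_1\times\dots\times G_m$. The weak order on $W$ is the product order, and $\sum_{u\in G'}\omega^{-\ell(u)}<\infty$. Let $C_1$ be a constant for which Theorem \ref{th:kraft} holds in every $G_i$. Let $b(n)=\binom{n+m-1}{m-1}$ be the number of vectors in $\N^m$ with coordinate sum $n$. Since $b$ is non-decreasing, there is a constant $C_2$ with
\begin{equation}\label{eq:growth}
b(n)\omega^n\leq|W(n)|\leq C_2b(n)\omega^n.
\end{equation}

(a) Consider the random path in $\N^m$ that starts at the origin and, at a point $(k_1,\dots,k_m)$ with sum $n$, increases $k_i$ by one with probability $(k_i+1)/(n+m)$. This is P\'olya's urn, and it visits each point with sum $n$ with probability $1/b(n)$. These probabilities add up to at most $1$ over any antichain in $\N^m$.

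Fix $n$. Replace each $x\in G_i$ of length at most $n$ by $\lceil\omega^{n-\ell(x)}\rceil$ mutually incomparable copies. By Theorem \ref{th:kraft}, antichains in the resulting poset have size at most $2C_1\omega^n$. Dilworth's theorem thus gives a list of at most $2C_1\omega^n$ chains in $G_i$ in which each such $x$ occurs at least $\omega^{n-\ell(x)}$ times.

Let $A$ be an antichain in $G$. Choose one chain from each list. Their product embeds in $\N^m$ by taking lengths, so $\sum1/b(\ell(a))\leq1$, the sum being over the elements of $A$ in the product. An element $a$ of length at most $n$ lies in at least $\omega^{mn-\ell(a)}$ of the at most $(2C_1\omega^n)^m$ products. Summing over all products and letting $n\to\infty$, we get
\[
\sum_{a\in A}\frac{\omega^{-\ell(a)}}{b(\ell(a))}\leq(2C_1)^m.
\]
If instead $A$ is an antichain in $W$, then $\{a\in G\mid au\in A\}$ is an antichain for every $u\in G'$. By \eqref{eq:growth},
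\[
\sum_n\frac{|A(n)|}{|W(n)|}\leq(2C_1)^m\sum_{u\in G'}\omega^{-\ell(u)}.
\]

(b) We adapt the greedy construction of prefix codes. Put $k_n=\lceil n/2\rceil$, and let $Y_n$ be the set of elements of $W(n)$ that lie above some element of $G_1(k_n)$. Then
\[
|Y_n|\geq b(\lfloor n/2\rfloor)\,\omega^n\geq2\varepsilon|W(n)|
\]
for a constant $\varepsilon>0$. Define
\[
h_n=\left\lceil\frac{a_n\,|G_1(k_n)|}{\varepsilon\,|W(n)|}\right\rceil,
\qquad\text{so that}\qquad
\sum_nh_n\omega^{-k_n}\leq\frac{C_1\eta}{\varepsilon}+\sum_{n:\,a_n>0}\omega^{-n/2}.
\]
If $a_n>0$, then $|W(n)|\geq1/\eta$. We can therefore fix $\eta\leq\varepsilon$ so small that $C_2\sum_nh_n\omega^{-k_n}\leq\varepsilon$ for all admissible sequences. Note that $h_n\leq|G_1(k_n)|$.

We recursively choose sets $M_n\subseteq G_1(k_n)$ of size $h_n$ and $A_n\subseteq W(n)$ of size $a_n$, such that each element of $A_n$ lies above an element of $M_n$ but above no element of $M_j$ for $j<n$. By \eqref{eq:growth}, the number of elements of $W(n)$ that lie above an element of some earlier $M_j$ is at most
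\[
\sum_{j<n}h_j|W(n-k_j)|\leq C_2|W(n)|\sum_jh_j\omega^{-k_j}\leq\varepsilon|W(n)|.
\]
At least $\varepsilon|W(n)|$ elements of $Y_n$ remain. Assign each of them to an element of $G_1(k_n)$ below it, and let $M_n$ consist of $h_n$ elements that receive the most. Together they receive at least $h_n\varepsilon|W(n)|/|G_1(k_n)|\geq a_n$ elements, from which we select $A_n$.

For $j<n$, no element of $A_n$ lies above an element of $A_j$. So $\bigcup_nA_n$ is the required antichain.
\end{proof}

\section{Subsets without infinite antichains}\label{se:subsets}
Part (b) of Theorem \ref{th:main} rests on the following estimate, which holds in every infinite Coxeter group.

\begin{theorem}\label{th:width}
There is a constant $C$ such that, for all $w\in W$ and $n\geq1$, every antichain in $\Omega=\{v\leq w\mid\ell(v)\leq n\}$ has at most $Cn^{r-1}$ elements.
\end{theorem}

A bound of degree $q-1$ is immediate from \eqref{eq:embed}; the work lies in finding the correct exponent. A related connection between rank and the growth of intervals is known for coarse median spaces, see Niblo, Wright and Zhang \cite{NWZ}.

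Fix $w$ and $n$, and use the notation \eqref{eq:chain} for the members of $N(w)$. For a set $Q$ of colours, put $c_Q(v)=(c_i(v))_{i\in Q}$. We first deal with the colours that are linked by an affine subgroup.

\begin{lemma}\label{le:affine}
Let $Q$ be a non-empty set of colours, $\rho\geq2$ and $Z\subseteq\Omega$. Suppose that the following hold.
\begin{itemize}
\item[{\rm (i)}] For each $v\in Z$ there is an irreducible affine parabolic subgroup $P(v)$ of dimension $\rho$ such that, for all $i\in Q$, we have $c_i(v)\geq2$ and the walls of $H_{i,c_i(v)-1}$ and $H_{i,c_i(v)}$ belong to $P(v)$.
\item[{\rm (ii)}] For distinct $v,v'\in Z$, the vectors $c_Q(v)$ and $c_Q(v')$ are incomparable.
\end{itemize}
Then $|Z|=O(n^{\rho-1})$.
\end{lemma}
\begin{proof}
Let $P=gW_Jg^{-1}$ be one of the groups $P(v)$. For $i\in Q$, the indices $k\leq n$ such that the wall of $H_{i,k}$ belongs to $P$ form an interval $E_i$. Put $\mu(P)=\sum_{i\in Q}(|E_i|-1)\geq1$. Two consecutive walls of a chain belong to at most one such $P$, so $\sum_P\mu(P)\leq qn$. As $\rho-1\geq1$, it is enough to prove that $Z_P=\{v\in Z\mid P(v)=P\}$ has size $O(\mu(P)^{\rho-1})$.

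Realise $W_J$ as an affine Weyl group acting on $\R^\rho$. Its hyperplanes are given by $\langle\gamma,\cdot\rangle=j$, where $\gamma$ lies in a finite root system and $j\in\Z$. Identify $gW_J$ with the set of alcoves, and let $\pi(v)$ be the barycentre of the alcove given by the projection of $v\in W$. The half-spaces whose walls belong to $P$ are then the sets $\{v\mid\langle\gamma,\pi(v)\rangle>j\}$. Nested ones have the same $\gamma$. Thus there are roots $\gamma_i$, and integers $j_{i,k}$ increasing with $k$, such that
\[
H_{i,k}=\{v\mid\langle\gamma_i,\pi(v)\rangle>j_{i,k}\}\qquad(i\in Q,\ k\in E_i).
\]
Put $\Lambda(v)=(\langle\gamma_i,\pi(v)\rangle)_{i\in Q}$. We make three observations.

First, let $v,v'\in Z_P$. If the integer parts satisfy $\lfloor\Lambda(v)\rfloor\leq\lfloor\Lambda(v')\rfloor$, then $v'\in H_{i,c_i(v)}$ for all $i\in Q$, so $c_Q(v)\leq c_Q(v')$. By (ii), distinct elements of $Z_P$ thus have incomparable vectors $\lfloor\Lambda(v)\rfloor$.

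Second, the product of the reflections in the hyperplanes $\langle\gamma_i,\cdot\rangle=j$ and $\langle\gamma_i,\cdot\rangle=j+q$ is a $q$th power, so these walls have the same colour. Hence, for $k\in E_i$, the half-space defined by $\langle\gamma_i,\pi(\cdot)\rangle>j_{i,k}+q$ has colour $i$ and lies strictly inside $H_{i,k}$. It cannot contain an element $v\leq w$ with $c_i(v)=k$, nor can it strictly contain $H_{i,k+1}$. So $j_{i,k}<\Lambda_i(v)<j_{i,k}+q$ for such $v$, and $j_{i,k+1}\leq j_{i,k}+q$ if $k+1\in E_i$. It follows that $\Lambda(Z_P)$ has diameter $O(\mu(P))$.

Third, $\Lambda$ takes its values in the image $U$ of the linear map $(\langle\gamma_i,\cdot\rangle)_{i\in Q}$. This space has dimension at most $\rho$, and it contains $\Lambda(w)-\Lambda(e)$, whose coordinates are all positive. Only finitely many spaces $U$ can occur, for all $w$, $n$ and $P$ together. For each of them, fix a vector $\theta\in U$ with positive coordinates and a norm on $U/\R\theta$.

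The image of $\Lambda(Z_P)$ in $U/\R\theta$ can be covered by $O(\mu(P)^{\rho-1})$ sets of diameter $1$. If $v,v'\in Z_P$ are mapped to the same set, then $\Lambda(v)-\Lambda(v')=t\theta+O(1)$ for some $t\in\R$. The first observation forces $t=O(1)$. It also shows that $\lfloor\Lambda(\cdot)\rfloor$ is injective on $Z_P$. So each of the sets accounts for $O(1)$ elements of $Z_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:width}]
We divide $\Omega$ into boundedly many types, in each of which a few coordinates of $c(v)$ control the others. For colours $i\neq j$, let $f_{ij}(l)$ be the number of $k$ with $H_{i,k}\supseteq H_{j,l}$. This is a non-decreasing function of $l$.

Let $v\in\Omega$, and let $\kappa$ be as in the Grid Lemma. Call a colour $i$ {\em long} if $c_i(v)\geq\kappa$. Its {\em window} is then the chain of all $H_{i,k}$ with $c_i(v)-\kappa<k\leq c_i(v)$. For distinct long colours $i$ and $j$, the number
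\[
c_i(v)-f_{ij}(c_j(v))
\]
is non-negative, since $v\in H_{j,c_j(v)}$. If it is less than $\kappa$, draw an arrow $j\to i$ labelled with this number. Choose a minimal set $I$ of long colours from which all long colours can be reached along arrows. By minimality, no arrow joins two members of $I$. If there is no arrow $j\to i$, then no member of the window of $i$ contains a member of the window of $j$. Hence, for distinct $i,j\in I$, every member of one window crosses every member of the other.

For $i\in I$, let $P_i$ be the parabolic closure of the reflections in the two middle walls of its window. It contains an infinite dihedral group. Partition $I$ into {\em classes} by putting $i$ and $j$ together when $P_i=P_j$, and write $P_Q$ for the group of the class $Q$. If $|Q|=1$, put $\rho_Q=1$. If $|Q|\geq2$, then alternative (i) of the Grid Lemma holds for any two of its windows, because $P_Q$ is not abelian. So $P_Q$ is irreducible affine, and all walls in the windows of $Q$ belong to it. In this case, let $\rho_Q$ be its dimension, which is at least $2$ since some of these walls cross.

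In both cases, $P_Q$ contains $\Z^{\rho_Q}$. The groups of different classes centralise each other, by the Grid Lemma. The multiplication map $\prod_QP_Q\to W$ is thus a homomorphism with central kernel, and the centre of a Coxeter group of finite rank is finite. Therefore
\begin{equation}\label{eq:rank}
\sum_Q\rho_Q\leq r.
\end{equation}

The {\em type} of $v$ consists of the set of long colours, the values $c_i(v)$ for the other colours, the labelled arrows, the set $I$, its classes, and the numbers $\rho_Q$. There are $O(1)$ types. If $v$ and $v'$ have the same type, then
\begin{equation}\label{eq:control}
c_I(v)\leq c_I(v')\implies v\leq v'.
\end{equation}
Indeed, since $f_{ij}$ is non-decreasing, the inequality $c_j(v)\leq c_j(v')$ propagates along every arrow $j\to i$. So $c(v)\leq c(v')$, and \eqref{eq:embed} applies.

It suffices to bound the size of an antichain $A\subseteq\Omega$ whose elements all have the same type. Let $h$ be the number of classes. If $h=0$, then $|A|\leq1$. Otherwise, for each class $Q$, the set $\{c_Q(v)\mid v\in A\}$ is a union of $O(n^{\rho_Q-1})$ chains. This is trivial if $|Q|=1$, and follows from Lemma \ref{le:affine} and Dilworth's theorem if $|Q|\geq2$. Each chain has at most $n$ members, as their coordinate sums are distinct and lie between $1$ and $n$.

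Select one chain for each class, and consider those $v\in A$ for which every $c_Q(v)$ lies in the selected chain. Two such elements that agree in $h-1$ of the classes are comparable by \eqref{eq:control}, hence equal. So there are at most $n^{h-1}$ of them. Summing over the selections and using \eqref{eq:rank}, we obtain
\[
|A|=O\bigl(n^{\,h-1+\sum_Q(\rho_Q-1)}\bigr)=O(n^{r-1}).\qedhere
\]
\end{proof}

We can now find antichains in any sufficiently large set. They may even be chosen to inherit its growth.

\begin{theorem}\label{th:extract}
Let $f(n)\geq n^{r-1}$ for all $n\geq1$, and let $X\subseteq W$. If $|X(n)|/f(n)$ is unbounded, then $X$ contains an antichain $A$ for which $|A(n)|/f(n)$ is unbounded.
\end{theorem}
\begin{proof}
Call $Y\subseteq W$ {\em thin} if $|Y(n)|/f(n)$ is bounded. Subsets and finite unions of thin sets are thin, so some ultrafilter $\mathcal U$ on $W$ contains $X$ and no thin set. Let $F=\{v\mid\cone(v)\in\mathcal U\}$. Any finitely many elements of $F$ have an upper bound. Applying Theorem \ref{th:width} to the antichains $F(n)$, we see that $F$ is thin.

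We construct lengths $n_1<n_2<\cdots$ and sets $A_j\subseteq X(n_j)\setminus F$. Given $A_1,\dots,A_{j-1}$, let $Y$ be obtained from $X\setminus F$ by removing the cones of their finitely many elements. Then $Y\in\mathcal U$, so $Y$ is not thin. Choose $n_j$, larger than the earlier lengths, with $|Y(n_j)|\geq jf(n_j)$, and put $A_j=Y(n_j)$. The union of the $A_j$ is the desired antichain.
\end{proof}

It remains to see that the exponent $r-1$ cannot be lowered.

\begin{lemma}\label{le:flat}
There is a wpo set $X_0\subseteq W$ with $|X_0(n)|\geq\binom{n+r-1}{r-1}$ for all $n$.
\end{lemma}
\begin{proof}
Take $W_{J_1}\times\dots\times W_{J_h}$ attaining the maximum in Theorem \ref{th:krammer}. Let $X_i=W_{J_i}$ if this factor is affine. Otherwise, let $X_i$ be a chain in $W_{J_i}$ with one element of each length. Put $X_0=X_1\times\dots\times X_h$. Affine Weyl groups are wpo, and so are finite products of wpo posets \cite[Section 3]{hultman}. Hence $X_0$ is wpo.

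By Bott's formula \cite[Theorem 8.9]{humphreys}, the length generating function of an irreducible affine group of dimension $\rho$ is a product of $\rho$ factors of the form $(1+t+\dots+t^k)/(1-t^k)$. All coefficients of such a factor are at least $1$. So the generating function of $X_0$ dominates $(1-t)^{-r}$ coefficientwise.
\end{proof}

Since $X_0$ is a finite union of directed sets, the exponent in Theorem \ref{th:width} is optimal for every $W$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (a) was proved in Section \ref{se:general}. The ``if'' direction of (b) is Theorem \ref{th:extract} with $f(n)=n^{r-1}$. For the converse, suppose that $a_n\leq Mn^{r-1}$ for some $M$ and all $n\geq1$. It is enough to find a wpo set $Y$ with $|Y(n)|\geq a_n$ for all $n$.

Write $W=G\times G'$ with $G$ indefinite. Extend the operation of Lemma \ref{le:join} by setting $x*(yy')=(x*y)y'$ for $x,y\in G$ and $y'\in G'$. Given $k\in\N$, let $Y$ be the union of $B(e,2k)$ and the downward closure of
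\[
\{x*y\mid x\in G(k),\ y\in X_0\},
\]
where $X_0$ is as in Lemma \ref{le:flat}. The displayed set is covered by finitely many left translates of $X_0$, so $Y$ is wpo by Lemma \ref{le:wpo}.

For $n\leq2k$, we have $Y(n)=W(n)$. Let $n>2k$. If $x\in G(k)$ and $y\in X_0(n-k+D)$, then $n\leq\ell(x*y)\leq n+2D$, so $x*y$ is within distance $2D$ of an element of $Y(n)$. Applying Lemma \ref{le:join}(b) to the antichain $G(k)$, we find
\[
|Y(n)|\geq\varepsilon\,|G(k)|\,|X_0(n-k+D)|\geq\varepsilon'\,|G(k)|\,n^{r-1},
\]
where $\varepsilon,\varepsilon'>0$ depend on neither $k$ nor $n$. Since $|G(k)|\to\infty$, we may choose $k$ with $\varepsilon'|G(k)|\geq M$, and the proof is complete.
\end{proof}

\end{document}
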